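\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\begin{document}

\title{Identical alphabets admit the fewest power-free words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k,r\ge2$ be integers with $k+r\ge6$. We prove that, for every $n$, the number of $r$-power-free words in a product $L_1\times\dots\times L_n$ of alphabets of size $k$ is smallest when all the alphabets are equal. This covers squares for $k\ge4$ and cubes for $k\ge3$. The number of words exceeds the minimum by a factor exponential in the number of changes of alphabet. For $k\ge4$, equal alphabets are also extremal for every real exponent at least $2$. The proofs need no computer.
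\end{abstract}

\section{Introduction}
An \emph{$r$-power} is a word $q^r$ with $q$ nonempty, and $|q|$ is its \emph{period}. A word is \emph{$r$-power-free} if none of its factors is an $r$-power. It has been known since Thue that three letters suffice to avoid squares ($r=2$) and that two letters suffice to avoid cubes ($r=3$) \cite{Thue06,Thue12}.

In the list version of the problem, the $i$th letter has to be taken from a prescribed alphabet $L_i$, called a \emph{list}. Grytczuk, Przyby{\l}o and Zhu showed that squares can be avoided with lists of size $4$ \cite{GPZ}. For such lists, Rosenfeld obtained the lower bounds $2^n$ \cite{R20} and then $2.45^n$ \cite{R22} on the number of square-free words of length $n$. Using large computations, Bui and Rosenfeld showed that cubes can be avoided with lists of size $2$ \cite{BR}, and Rosenfeld recently showed that squares can be avoided with lists of size $3$ \cite{R26}.

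Behind these results is the expectation that changing the alphabet can only help. In \cite{R22}, Rosenfeld suggested that, among lists of size $3$, identical lists give the fewest square-free words. We state this for all parameters. Let $F_n$ be the number of $r$-power-free words of length $n$ over one alphabet of size $k$. Given lists $L_1,\dots,L_n$, let $Z_n$ be the number of $r$-power-free words in $L_1\times\dots\times L_n$.

\begin{conjecture}\label{conj}
For all $k,r\ge2$ and all lists of size $k$, we have $Z_n\ge F_n$.
\end{conjecture}

The case $(k,r)=(2,2)$ is trivial. To our knowledge, no other case was known, even at the level of growth rates. The methods of \cite{R22,BR,R26} treat short powers exactly and lose a fixed factor at each letter on the long ones, so they do not reach the true rate. We prove the conjecture for all pairs $(k,r)$ but two.

\begin{theorem}\label{thm:main}
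Let $k,r\ge2$ with $k+r\ge6$. For every $n$ and all lists $L_1,\dots,L_n$ of size $k$, we have $Z_n\ge F_n$.
\end{theorem}

The two pairs that we do not settle are $(3,2)$ and $(2,3)$. They are the pairs studied in \cite{R26} and \cite{BR}, and the first is the one for which Rosenfeld made his suggestion.

The sequence $(F_n)$ is submultiplicative, so $F_n\ge\beta^n$, where $\beta$ is its growth rate. With the values of $\beta$ computed by Shur \cite{ShurNum}, Theorem~\ref{thm:main} gives at least $2.6215^n$ square-free words for lists of size $4$, and at least $2.7015^n$ cube-free words for lists of size $3$. The last digit of neither base can be increased.

We derive Theorem~\ref{thm:main} from a stronger statement, which also identifies the extremal lists.

\begin{theorem}\label{thm:stability}
Let $k,r\ge2$ with $k+r\ge6$. There is a constant $\xi>1$, depending only on $k$ and $r$, such that for all lists of size $k$,
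\[
Z_n\ge\xi^{h}F_n,\qquad\text{where } h=\bigl|\{t: 1\le t\le n-r,\ L_t\ne L_{t+1}\}\bigr|.
\]
If $n\ge2r-1$, then $Z_n=F_n$ only when $L_1=\dots=L_n$.
\end{theorem}

The method also applies to fractional powers. A word is \emph{$\alpha$-free} (resp.\ \emph{$\alpha^+$-free}) if it has no factor with a period $p$ and length at least (resp.\ more than) $\alpha p$.

\begin{theorem}\label{thm:real}
Let $k\ge4$ and let $\alpha\ge2$ be real. Among all lists $L_1,\dots,L_n$ of size $k$, identical lists minimize the number of $\alpha$-free words, and also the number of $\alpha^+$-free words.
\end{theorem}

The analogous question for proper colorings of graphs is due to Kostochka and Sidorenko \cite{KS}. There, identical lists are not always extremal. They are extremal when the lists are large enough \cite{Donner}, and a size linear in the maximum degree suffices \cite{ZD}. In our problem each position takes part in an unbounded number of constraints, and yet lists of size $4$ suffice.

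The main idea is to sort powers by their number of distinct letters instead of by their period. We weight a word by the number of ways to complete it over its own last $k$ distinct letters. These numbers are unknown, but we only have to compare them with each other. They account exactly for all powers as long as the alphabet does not change. A new letter shortens the relevant past of the word, which increases the weight. It also makes powers with more than $k$ letters possible, which is a loss. We show that the gain covers the loss.

Several ingredients come from earlier work. Counting powers by deleting their repeated part follows \cite{R20}. Weighted versions of such arguments go back to Kolpakov and Shur \cite{Kolpakov,Shur09}, and our growth estimate for $(k,r)=(4,2)$ uses the weights of \cite{R22}. Paying in advance for a power that may be completed later is in the spirit of \cite{Miller,BR}. Keeping track of the last $k$ distinct letters is the ``least recently used'' rule from paging \cite{ST}.

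In Section~\ref{sec:approx}, we define the weights and state the key inequality, Lemma~\ref{lem:key}. Section~\ref{sec:main} deduces Theorems~\ref{thm:main} and~\ref{thm:stability} from it. Section~\ref{sec:growth} contains two growth estimates, which we use in Section~\ref{sec:key} to prove Lemma~\ref{lem:key}. Theorem~\ref{thm:real} is proved in Section~\ref{sec:real}, and Section~\ref{sec:open} discusses what remains open.

\section{Approximation by a fixed alphabet}\label{sec:approx}
Until Section~\ref{sec:real}, we fix $k,r\ge2$ with $k+r\ge6$ and put $d=r-1$. We write \emph{free} for $r$-power-free. Letters are integers, and $\varepsilon$ is the empty word.

For a word $u$, let $\sigma(u)$ be its longest suffix with at most $k$ distinct letters, and let $K(u)$ be the set of these letters. Let $B$ be a set of $k$ letters containing $K(u)$. For $m\ge0$, define
\[
V_m(u)=\bigl|\{v\in B^m:\ \sigma(u)v\text{ is free}\}\bigr|,
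\]
and put $V_m(u)=0$ for $m<0$. This number does not depend on $B$, and does not change when the letters of $u$ are renamed. For $z\in B^*$ we have $\sigma(uz)=\sigma(u)z$. Hence
\begin{align}
V_m(u)&\le V_m(u')&&\text{if $u'$ is a suffix of $u$},\label{eq:mono}\\
V_{m+j}(u)&=\sum_{z\in B^j}V_m(uz)&&\text{for }m,j\ge0.\label{eq:harm}
\end{align}

Fix lists $L_1,\dots,L_n$ of size $k$. Let $S_t$ be the set of free words in $L_1\times\dots\times L_t$, and let
\[
Z_t=|S_t|,\qquad W_t=\sum_{w\in S_t}V_{n-t}(w).
\]
Then $W_0=F_n$ and $W_n=Z_n$. When the lists are equal, $W_t$ is constant by \eqref{eq:harm}. In general, we have to compare the effect of appending a letter $x\notin K(w)$ with that of appending a letter $c\in K(w)$.

We start with the new letter. For a free word $w$ and $x\notin K(w)$, define the \emph{charge}
\[
\Lambda_m(w,x)=\sum_{i\ge|\sigma(wx)|}\ \sum_{p>i}V_{m-dp}(wx)\qquad\text{if }|K(w)|=k,
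\]
and $\Lambda_m(w,x)=0$ otherwise. The charges will pay for the powers that $V$ does not see.

\begin{lemma}\label{lem:new}
Let $w$ be free, let $x\notin K(w)$, and let $s$ be a suffix of $w$ with at most $k-1$ distinct letters. Put $\ell=|s|+1$. Then
\[
V_m(sx)-V_m(wx)+\Lambda_m(w,x)\le E_m(sx),\qquad\text{where } E_m(sx)=\sum_{p>\ell}(p-\ell)V_{m-dp}(sx).
\]
\end{lemma}
\begin{proof}
The word $\sigma(wx)$ ends with $sx$. It contains $x$ only once, since otherwise it would contain $x$ and $k$ letters of $K(w)$.

The difference $V_m(sx)-V_m(wx)$ counts the words $v\in B^m$ such that $sxv$ is free and $\sigma(wx)v$ is not, where $B\supseteq K(wx)$. For such a $v$, there is a power in $\sigma(wx)v$ that starts before $s$. As $w$ is free, this power contains the displayed $x$. That letter has no earlier occurrence, so it lies in the first period. The power is therefore $(yxz)^r$, where $y$ is a suffix of $w$ whose length $i$ satisfies $\ell\le i<|\sigma(wx)|$, and
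\[
v=z(yxz)^dv'.
\]
Let $p=|yxz|>i$. The word $sxzv'$ is a suffix of $sxv$, so it is free. Given $i$ and $p$, the word $zv'$ determines $v$. So each pair $(i,p)$ accounts for at most $V_{m-dp}(sx)$ words $v$.

By \eqref{eq:mono}, each pair $(i,p)$ with $|\sigma(wx)|\le i<p$ contributes at most $V_{m-dp}(sx)$ to the charge. For each $p$, there are $p-\ell$ values of $i$ in all.
\end{proof}

We turn to the old letter. If $c\in K(w)$, then $w$ ends with $cs$ for a unique word $s$ not containing $c$. We call $\ell=|cs|$ the \emph{distance} of $c$ in $w$. The number of distinct letters of $cs$, which is at most $k$, is the \emph{rank} of $c$.

\begin{lemma}\label{lem:old}
Let $w$ be free and let $c,s,\ell$ be as above. Then $s(cs)^d$ is free, and
\[
V_m(wc)\le V_m(sc)-M_m(cs),\qquad\text{where } M_m(cs)=V_{m-d\ell+1}\bigl(s(cs)^d\bigr).
\]
\end{lemma}
\begin{proof}
A power in $s(cs)^d$ cannot lie within $s$. So it contains $c$, its period is a multiple of $\ell$, and its length is at least $r\ell$. This exceeds the length of $s(cs)^d$.

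We have $V_m(wc)\le V_m(csc)$ by \eqref{eq:mono}. Among the words counted by $V_m(sc)$, exactly $M_m(cs)$ begin with $s(cs)^{d-1}$. These complete the power $(cs)^r$ when appended to $csc$, so they are not counted by $V_m(csc)$.
\end{proof}

For $1\le t\le n$, let
\[
\Omega_t=\sum_{\substack{w\in S_{t-1},\ a\in L_t\\ wa\text{ not free}}}V_{n-t}(wa),
\qquad
\Pi_t=\sum_{\substack{w\in S_{t-1}\\ x\in L_t\setminus K(w)}}\Lambda_{n-t}(w,x).
\]
These are the weight lost and the total charge at step $t$.

\begin{lemma}\label{lem:wide}
For every $T\le n$, we have $\sum_{t\le T}\Omega_t\le\sum_{t\le T}\Pi_t$.
\end{lemma}
\begin{proof}
Let $u$ be a word of length $t\le T$ with a nonzero contribution to $\Omega_t$. It ends with a power $q^r$ of some period $p$. As $\sigma(u)$ is free, $q$ has more than $k$ distinct letters.

Write $q=yxz$, where $x$ is a letter, $|K(y)|=k$, $x\notin K(y)$, and $z$ is as short as possible. Such a factorization exists: take for $x$ the first occurrence of the $(k+1)$st distinct letter of $q$. By minimality, all letters of $z$ belong to $K(yx)$.

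Now $u=wxz\,q^d$, where $w$ ends with $y$. Let $t'=|wx|<t$. Then $w\in S_{t'-1}$, $x\in L_{t'}$ and $K(w)=K(y)$. Since $yx$ has more than $k$ distinct letters, $i=|y|$ satisfies $|\sigma(wx)|\le i<p$. Since $q$ has more than $k$ distinct letters, $\sigma(u)=\sigma(q)=\sigma(wxz)$. So $u$ contributes $V_{n-t}(wxz)$.

Given $w,x,i,p$, the word $u$ is determined by $z\in K(wx)^{p-i-1}$. By \eqref{eq:harm}, these words contribute at most $V_{n-t'-dp}(wx)$ in total. This is the term $(i,p)$ of $\Lambda_{n-t'}(w,x)$.
\end{proof}

It would be convenient if $V_m(wx)-\Lambda_m(w,x)\ge V_m(wc)$ always held. The next lemma gives this inequality up to a small relative error, together with a definite gain when $c$ is the last letter of $w$. The parameter $D$ leaves room for a discount that we apply in Section~\ref{sec:main}.

\begin{lemma}\label{lem:key}
There are constants $\kappa>0$ and $\tau=\tau_1=\tau_2\ge\tau_3\ge\dots\ge0$ with $(k+1)\tau\le1$, depending only on $k$ and $r$, and there are numbers $g_m(w)\ge0$, with the following properties.
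\begin{enumerate}
\item[(i)] Let $w$ be free, $x\notin K(w)$, $m\ge0$ and $0\le D\le k\tau$. Let $c\in K(w)$ have distance $\ell$. Put $\pi=\tau_\ell$ if $c$ has rank $k$, and $\pi=\tau_\ell-\tau_{\ell+1}$ otherwise. Then
\[
(1-D)V_m(wx)-\Lambda_m(w,x)\ge(1-D-\pi)V_m(wc)+\begin{cases}g_m(w)&\text{if }\ell=1,\\0&\text{otherwise.}\end{cases}
\]
\item[(ii)] For all lists of size $k$, all $1\le t\le n-r$ and all $c\in L_t$,
\[
\sum_{\substack{w\in S_t\\ w\text{ ends with }c}}g_{n-t-1}(w)\ge(\tau+\kappa)W_{t-1}.
\]
\end{enumerate}
\end{lemma}

Note that $\pi=0$ when $\ell=1$. The proof is given in Section~\ref{sec:key}.

\section{Identical lists give the fewest words}\label{sec:main}
Put $\delta_t=|L_t\setminus L_{t+1}|$ for $1\le t\le n-r$, and $\delta_t=0$ for larger $t$. Each time a letter leaves the lists, we discount the words that contain it among their last $k$ distinct letters. The discount covers the errors $\pi$ of Lemma~\ref{lem:key}(i). It is paid for by the words that end with this letter, through Lemma~\ref{lem:key}(ii).

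\begin{lemma}\label{lem:potential}
For $0\le T\le n$, we have $W_T\ge F_n+\kappa\sum_{t=1}^{T-1}\delta_tW_{t-1}$.
\end{lemma}
\begin{proof}
The case $T=0$ is trivial. Neither side depends on $L_{T+1}$, so we may assume that $\delta_T=0$. For a word $u$ of length $t$, let
\[
D_t(u)=\sum_{c\in K(u)\setminus L_{t+1}}\tau_{\ell(u,c)}\qquad\text{if }t\le n-r,
\]
where $\ell(u,c)$ is the distance of $c$ in $u$, and let $D_t(u)=0$ if $t>n-r$. Thus $0\le D_t(u)\le k\tau$. Define
\[
\Phi_t=\sum_{w\in S_t}(1-D_t(w))V_{n-t}(w),
\]
so that $\Phi_0=F_n$ and $\Phi_T\le W_T$.

Fix $t<T$ and $w\in S_t$, and write $m=n-t-1$ and $L=L_{t+1}$. Put $g(w)=g_m(w)$ if $w$ has a last letter and this letter is not in $L$, and $g(w)=0$ otherwise. We claim that
\begin{equation}\label{eq:step}
\sum_{a\in L}(1-D_{t+1}(wa))V_m(wa)\ge(1-D_t(w)-\tau\delta_{t+1})V_{m+1}(w)+g(w)+\sum_{x\in L\setminus K(w)}\Lambda_m(w,x).
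\end{equation}

Choose a set $B$ of size $k$ with $K(w)\subseteq B\subseteq K(w)\cup L$. By \eqref{eq:harm}, $V_{m+1}(w)=\sum_{a\in B}V_m(wa)$. Pair each letter $x\in L\setminus B$ with its own letter $c\in B\setminus L=K(w)\setminus L$. The nonzero charges in \eqref{eq:step} all belong to paired letters, because $B=K(w)$ when $|K(w)|=k$.

First suppose that $t<n-r$. For $a\in L$, a letter of $K(wa)\setminus L_{t+2}$ belongs either to $L\setminus L_{t+2}$ or to $K(w)\setminus L$. In the latter case its distance has increased by one. Hence
\[
D_{t+1}(wa)\le D_t(w)+\tau\delta_{t+1}.
\]
This takes care of the terms with $a\in L\cap B$. Now let $x$ be paired with $c$. If $c$ has rank $k$, then $c\notin K(wx)$. Otherwise its distance has increased. In both cases, with $\pi$ as in Lemma~\ref{lem:key},
\[
D_{t+1}(wx)+\pi\le D_t(w)+\tau\delta_{t+1}.
\]
Applying Lemma~\ref{lem:key}(i) to each pair with $D=D_{t+1}(wx)$ gives \eqref{eq:step}.

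Next suppose that $t\ge n-r$. Then $D_{t+1}=0$ and $m\le d$, so $E_m(sx)=0$ for every $s$. For each pair, Lemmas~\ref{lem:new} and~\ref{lem:old} give
\[
V_m(wx)-\Lambda_m(w,x)\ge V_m(sx)=V_m(sc)\ge V_m(wc).
\]
When $c$ is the last letter of $w$, we use Lemma~\ref{lem:key}(i) with $D=0$ instead. Again \eqref{eq:step} follows.

Now sum \eqref{eq:step} over $w\in S_t$. The left side is at most $\Phi_{t+1}+\Omega_{t+1}$. By Lemma~\ref{lem:key}(ii), the terms $g(w)$ add up to at least $(\tau+\kappa)\delta_tW_{t-1}$, which we read as $0$ when $t=0$. Therefore
\[
\Phi_{t+1}\ge\Phi_t-\tau\delta_{t+1}W_t+(\tau+\kappa)\delta_tW_{t-1}+\Pi_{t+1}-\Omega_{t+1}.
\]
Sum this over $0\le t<T$. The terms with the factor $\tau$ cancel since $\delta_T=0$, and Lemma~\ref{lem:wide} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:stability}]
Let $\Theta_T$ be the right side in Lemma~\ref{lem:potential}. It is nondecreasing in $T$, and $Z_n=W_n\ge\Theta_n\ge F_n$. This proves Theorem~\ref{thm:main}.

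If $\delta_t\ge1$, then $\Theta_{t+1}\ge\Theta_t+\kappa W_{t-1}\ge(1+\kappa)\Theta_{t-1}$. At least $h/2$ of the indices with $\delta_t\ge1$ have the same parity, so $Z_n\ge(1+\kappa)^{h/2}F_n$.

Finally, let $n\ge2r-1$ and $L_t\ne L_{t+1}$. One of $t$ and $n-t$ is at most $n-r$. Reversing the order of the lists does not change $Z_n$, so we may assume that $h\ge1$. Since $F_n>0$, we get $Z_n>F_n$.
\end{proof}

\section{Power-free words grow at a steady rate}\label{sec:growth}
The proof of Lemma~\ref{lem:key} needs only rough lower bounds on growth. We use the following constants.
\[
\begin{array}{c|ccccc}
(k,r)&(4,2)&(2,4)&k=2,\ r\ge5&k\ge3,\ r\ge3&k\ge5,\ r=2\\\hline
C&1.11&1.25&1&1&1\\
\rho&2.45&1.75&1.8&k-1/2&k-3/2
\end{array}
\]

\begin{lemma}\label{lem:growth}
Let $u$ be either empty or a free word whose last letter occurs only once in it. Given lists of size $k$, let $R_t$ be the number of words $v\in L_1\times\dots\times L_t$ such that $uv$ is free. Then $R_{t-j}\le C\rho^{-j}R_t$ for $0\le j\le t$.
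\end{lemma}
\begin{proof}
We choose an integer $p_0$, a number $\mu$ and weights $\lambda(w)\in(0,1]$. Call a word \emph{admissible} if it does not end with a power of period at most $p_0$.
\begin{itemize}
\item For $(4,2)$, take $p_0=2$ and $\mu=2.732$. A word has weight $0.732$ if it ends with a factor of the form $aba$, and weight $1$ otherwise.
\item For $(2,4)$, take $p_0=1$ and $\mu=1.83$. A word has weight $1$, $0.83$ or $0.54$ according as its final run of equal letters has length at most $1$, length $2$ or length $3$.
\item In the other cases, take $p_0=0$, $\mu=k$ and $\lambda=1$.
\end{itemize}

For a free word $w$ and a list $L$, the admissible words $wa$ with $a\in L$ have total weight at least $\mu\lambda(w)$. For $(4,2)$, this total is at least $2\ge0.732\mu$ if $w$ ends with $aba$, and at least $2+0.732$ otherwise. For $(2,4)$, it is at least $1.83$, $1.54$ or $1$ according to the final run of $w$.

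If an admissible word has the form $yq^r$, then $\lambda(yq^r)=\lambda(yq)$. Indeed, $|q|\ge3$ in the first case, and $q$ contains two distinct letters in the second.

Let $\widehat R_t$ be the total weight of the words $uv$ counted by $R_t$. Suppose that a one-letter extension of such a word ends with a power of period $p$. The last letter of $u$ has no earlier occurrence, so it does not lie in the last $d$ periods. Deleting these $d$ periods is thus an injection into the words counted by $R_{t+1-dp}$. Hence
\[
\widehat R_{t+1}\ge\mu\widehat R_t-\sum_{p>p_0}\widehat R_{t+1-dp},
\]
where terms of negative index are zero. In every case $\rho+\sum_{p>p_0}\rho^{1-dp}\le\mu$. Indeed, the sum is less than $0.282$ for $(4,2)$ and less than $0.08$ for $(2,4)$, and otherwise it equals $\rho/(\rho^d-1)\le k-\rho$. By induction, $\widehat R_{t+1}\ge\rho\widehat R_t$.

It remains to check that $\widehat R_t\le R_t\le C\widehat R_t$. For $(4,2)$, a free word ending with $aba$ is determined by its prefix one letter shorter, and this prefix has weight $1$. So $R_t\le(1+0.268/\rho)\widehat R_t$. For $(2,4)$, we delete all but the first letter of the final run, which gives $R_t\le(1+0.17/\rho+0.46/\rho^2)\widehat R_t$. In both cases the factor is at most $C$.
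\end{proof}

\begin{lemma}\label{lem:letter}
For every $c\in L_t$, at least $\gamma Z_{t-1}$ words of $S_t$ end with $c$. Here $\gamma=0.456$ if $(k,r)=(4,2)$, and $\gamma=1-C/(\rho^d-1)$ otherwise.
\end{lemma}
\begin{proof}
Let $N_j$ be the number of words of $S_j$ ending with $c$. Deleting the last $d$ periods of a final power gives
\[
N_t\ge Z_{t-1}-\sum_{p\ge1}N_{t-dp}.
\]
Since $N_j\le Z_{j-1}$, Lemma~\ref{lem:growth} with $u=\varepsilon$ bounds the sum by $CZ_{t-1}/(\rho^d-1)$. For squares, we even have $N_j+N_{j-1}\le Z_{j-1}$. For $(4,2)$, the sum is therefore at most
\[
Z_{t-2}+Z_{t-4}+\dots\le\frac{C\rho}{\rho^2-1}Z_{t-1}\le0.544\,Z_{t-1}.\qedhere
\]
\end{proof}

Let $A_m$ be the value of $V_m$ on a single letter, so that $V_m(u)\le A_m$ for every nonempty word $u$. Put
\[
\theta=C\sum_{j\ge1}j\rho^{-dj}=\frac{C\rho^d}{(\rho^d-1)^2},\qquad\eta_\ell=\theta\rho^{-d\ell},\qquad\varphi=1-\eta_1.
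\]

\begin{corollary}\label{cor:error}
In the setting of Lemma~\ref{lem:new},
\[
E_m(sx)\le\theta V_{m-d\ell}(sx),\qquad E_m(sx)\le\eta_\ell V_m(sx),\qquad V_m(wx)\ge(1-\eta_\ell)V_m(sx).
\]
In the setting of Lemma~\ref{lem:old}, if $c$ has rank $j$, then $M_m(cs)\ge(k-j)\varphi A_{m-d\ell}$.
\end{corollary}
\begin{proof}
The first two inequalities follow from Lemma~\ref{lem:growth} with $u=sx$ and identical lists. The third then follows from Lemma~\ref{lem:new}. With an empty suffix, it gives $V_m(wx)\ge\varphi A_m$. For the last statement, apply this to the $k-j$ extensions of the free word $s(cs)^d$ by a letter that does not occur in it.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}
In the setting of Lemma~\ref{lem:key}(i), let $w$ end with $cs$, where $|cs|=\ell$. Write
\[
U=V_m(sx)=V_m(sc),\qquad E=E_m(sx),\qquad M=M_m(cs).
\]
Since $V_m(wx)\le U$, Lemma~\ref{lem:new} gives
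\begin{equation}\label{eq:fresh}
(1-D)V_m(wx)-\Lambda_m(w,x)\ge(1-D)U-E.
\end{equation}
By Lemma~\ref{lem:old}, $V_m(wc)\le U-M$. So (i) holds as soon as
\begin{equation}\label{eq:goal}
\pi U+(1-k\tau-\pi)M\ge E,
\end{equation}
with an additional $g_m(w)$ on the right when $\ell=1$.

\subsection*{All pairs except $(4,2)$}
Take $\tau_\ell=\tau=\eta_k$ for all $\ell$. We have the following bounds.
\[
\begin{array}{c|ccccc}
(k,r)&\theta\le&\varphi\ge&\gamma\ge&k\tau\le&\tau k^{r+1}\le\\\hline
(2,4)&0.353&0.934&0.713&0.025&0.394\\
k=2,\ r\ge5&0.12&0.98&0.89&0.01&0.07\\
k\ge3,\ r\ge3&0.23&0.96&0.8&0.01&0.08\\
k\ge5,\ r=2&0.56&0.84&0.6&0.01&0.14
\end{array}
\]
In each row, the worst case is given by the smallest $k$ and $r$. For the first three columns, this is because they are monotone in $\rho^d$. For the last two, use $\tau k^{r+1}=\theta k^2(k/\rho^k)^d$. Each row satisfies
\begin{equation}\label{eq:numbers}
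(1-k\tau)\varphi\ge\theta\qquad\text{and}\qquad\gamma\bigl((k-1)(1-k\tau)\varphi-\theta\bigr)>\tau k^{r+1}.
\end{equation}
The only close case is the second inequality for $(2,4)$, whose left side exceeds $0.397$.

If $c$ has rank $k$, then $\ell\ge k$, and $E\le\eta_kU=\pi U$ by Corollary~\ref{cor:error}. If $c$ has rank $j<k$, then $\pi=0$, and Corollary~\ref{cor:error} gives
\[
(1-k\tau)M-E\ge\bigl((k-j)(1-k\tau)\varphi-\theta\bigr)A_{m-d\ell}\ge0.
\]
This proves (i) with $g_m(w)=\bigl((k-1)(1-k\tau)\varphi-\theta\bigr)A_{m-d}$.

For (ii), put $m=n-t-1\ge d$. By \eqref{eq:harm}, $V_{m+2}(u)\le k^{r+1}A_{m-d}$ for every word $u$. Thus $W_{t-1}\le k^{r+1}A_{m-d}Z_{t-1}$. Now (ii) follows from Lemma~\ref{lem:letter} and the strict inequality in \eqref{eq:numbers}.

\subsection*{Squares over lists of size four}
Here $d=1$, and
\[
\theta\le1.294,\qquad\eta_2\le0.216,\qquad\eta_3\le0.088,\qquad\eta_4\le0.036,\qquad\eta_5\le0.015.
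\]
Also $C\rho^{-3}\le0.076$ and $C\rho^{-4}\le0.031$. Take
\[
\tau_1=\tau_2=\tau_3=0.04,\qquad\tau_4=0.036,\qquad\tau_\ell=0.015\quad(\ell\ge5),
\]
so that $1-k\tau=0.84$.

Below, $a,b,c,x$ are distinct letters, $Y_m=V_m(ab)$ and $X_m=V_m(abc)$. For $m\ge1$, Lemma~\ref{lem:growth} gives $V_m(aba)\le2X_{m-1}\le X_m$. Hence
\begin{equation}\label{eq:X}
V_m(u)\le X_m\quad\text{whenever }|u|\ge3,\qquad\text{and}\qquad X_{m+1}\le3X_m\quad(m\ge0).
\end{equation}
We go through the possible ranks of $c$. In ranks $2$ and $3$ we put $j=m-\ell$. We may assume that $j\ge0$, since otherwise $E=0$.

\emph{Rank $4$.} Then $\ell\ge4$, and $E\le\eta_\ell U\le\tau_\ell U=\pi U$.

\emph{Rank $2$.} Then $s=a$ and $\pi=0$. By Corollary~\ref{cor:error}, $E\le1.294\,Y_j$ and
\[
M=V_{j+1}(aca)=2V_j(acax)\ge1.568\,Y_j.
\]
As $0.84\cdot1.568>1.294$, we get \eqref{eq:goal}.

\emph{Rank $3$ with $s=aba$.} Then $\pi=0.021$. By Corollary~\ref{cor:error}, $E\le1.294\,V_j(sx)$ and $M\ge V_j(abacabax)\ge0.964\,V_j(sx)$. Using Lemma~\ref{lem:growth}, we obtain
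\[
E-0.819\,M\le0.505\,V_j(sx)\le0.505\cdot0.031\,U\le\pi U.
\]

\emph{Rank $3$ with $s=ab$.} This is the only other square-free word $s$ with two distinct letters. Here $\pi=0.004$, $U=X_m$ and $E\le1.294\,X_j$. We first show that, for all $i\ge0$,
\begin{equation}\label{eq:special}
V_i(abcabac)\ge0.836\,X_i.
\end{equation}
Consider the words $v$ of length $i$ such that $bac\,v$ is free and $abcabac\,v$ is not. The latter word has a square that starts before this $bac$ and contains its letter $c$. If that $c$ is in the first half of the square, the deletion in the proof of Lemma~\ref{lem:new} applies. It bounds the number of such $v$ by $\sum_{p>3}(p-3)X_{i-p}\le0.088\,X_i$. Otherwise that $c$ is matched with the only earlier $c$. These two occurrences are preceded by different letters, so the square is $(caba)^2$ and $v$ begins with $aba$. This leaves at most $X_{i-3}\le0.076\,X_i$ words, which proves \eqref{eq:special}.

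By Corollary~\ref{cor:error}, both $V_i(abcabx)$ and $V_i(abcabax)$ are at least $0.912\,X_i$. Together with \eqref{eq:X} and \eqref{eq:special}, this gives, for $j\ge1$,
\[
V_j(abcaba)\ge(0.912+0.836)X_{j-1}\ge0.582\,X_j.
\]
The resulting bound $V_j(abcaba)\ge0.582\,X_j$ also holds for $j=0$. Hence
\[
M=V_j(abcabx)+V_j(abcaba)\ge1.494\,X_j,
\]
and
\[
E-0.836\,M\le0.046\,X_j\le0.046\cdot0.076\,U\le\pi U.
\]

\emph{Rank $1$.} Then $V_m(wc)=0$, and we only need a lower bound on the left side of (i). Inequality \eqref{eq:fresh} holds for every suffix $s$ allowed in Lemma~\ref{lem:new}. We use the suffix of length $\min(2,|w|)$. By Corollary~\ref{cor:error}, (i) holds with
\[
g_m(w)=0.624\,Y_m\quad\text{if }|w|=1,\qquad g_m(w)=0.752\,X_m\quad\text{if }|w|\ge2.
\]

It remains to prove (ii). Put $m=n-t-1$.
\begin{itemize}
\item For $t=1$, we have $W_0=12\,Y_m$, and one word of $S_1$ ends with $c$.
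\item For $t=2$, we have $W_1\le36\,X_m$ by \eqref{eq:X}, and at least three words of $S_2$ end with $c$.
\item For $t\ge3$, a word of $S_{t-1}$ has at most $8$ square-free extensions by two letters over a four-letter alphabet containing its last two letters. So $W_{t-1}\le8X_mZ_{t-1}$ by \eqref{eq:X}. At least $0.456\,Z_{t-1}$ words of $S_t$ end with $c$, by Lemma~\ref{lem:letter}.
\end{itemize}
The sum in (ii), divided by $W_{t-1}$, is thus at least $0.624/12$, $3\cdot0.752/36$ or $0.456\cdot0.752/8$, respectively. All three numbers exceed $0.042$, so (ii) holds with $\kappa=0.002$. This completes the proof of Lemma~\ref{lem:key}.\qed

\section{Fractional powers}\label{sec:real}
\begin{proof}[Proof of Theorem~\ref{thm:real}]
Theorem~\ref{thm:main} covers $2$-free words. In every other case, the forbidden factors are the words with a period $p$ and length $p+e(p)$. Here $e(p)=\lceil(\alpha-1)p\rceil$ for $\alpha$-free words, and $e(p)=\lfloor(\alpha-1)p\rfloor+1$ for $\alpha^+$-free words. Put $d=e(1)$ and $r=d+1$. Then
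\[
d\ge2,\qquad e(p+1)\ge e(p)+1,\qquad e(p)\ge(d-1)p+1.
\]
We follow the previous proof, with ``free'' referring to these factors. Four points change.

\emph{Growth.} A forbidden factor is determined by its first period, so we delete its last $e(p)$ letters. Take $C=1$ and $\rho=k-1/2$. Then $\sum_p\rho^{1-e(p)}\le1/(\rho-1)\le0.4$, so Lemma~\ref{lem:growth} holds with trivial weights. The number of words $w\in S_{t-1}$ such that $wc$ is not free is at most $\sum_pZ_{t-e(p)}\le0.4\,Z_{t-1}$. So Lemma~\ref{lem:letter} holds with $\gamma=0.6$.

\emph{Charges.} In Lemmas~\ref{lem:new} and~\ref{lem:wide}, consider the pair $(i,p)$ and put $j=p-i-1$. There are at most $k^j$ choices for $z$, the next $e(p)$ letters are determined, and the resulting word has weight at most $A_{m-j-e(p)}$. So both lemmas hold if the term $(i,p)$ in the definitions of $\Lambda_m$ and $E_m$ is replaced by $k^jA_{m-j-e(p)}$. We then have $E_m(sx)=0$ for $m\le d$, and
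\[
E_m(sx)\le\theta A_{m-e(\ell)},\qquad\text{where }\theta=\sum_{i\ge1}\rho^{-i}\sum_{j<i}(k/\rho)^j=\frac1{(\rho-1)(1-k/\rho^2)}\le0.6.
\]
In particular, $V_m(wx)\ge\varphi A_m$ for $x\notin K(w)$, where $\varphi=1-\theta\rho^{-d}\ge0.95$.

\emph{Old letters.} In Lemma~\ref{lem:old}, let $cu$ be the prefix of $(cs)(cs)\cdots$ of length $\ell+e(\ell)$. A forbidden factor containing $c$ contains two occurrences of $c$ one period apart, so $u$ is free by the same argument as before. The lemma holds with $M_m(cs)=V_{m-e(\ell)+1}(u)$. If $c$ has rank $j$, this is at least $(k-j)\varphi A_{m-e(\ell)}$.

\emph{Constants.} Take $\tau_\ell=\tau=\theta\rho^{-e(k)}/\varphi$ for all $\ell$. If $c$ has rank $k$, then $E\le\theta\rho^{-e(k)}A_m\le\tau U$, because $U\ge\varphi A_m$. Moreover,
\[
\tau k^{r+1}\le0.64\,\frac{k^3}{\rho}\Bigl(\frac{k}{\rho^k}\Bigr)^{d-1}\le0.64\,\frac{k^4}{\rho^{k+1}}\le0.32,
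\]
so $k\tau\le0.01$. Thus \eqref{eq:numbers} holds. The first part of Section~\ref{sec:key}, with $e(\ell)$ in place of $d\ell$, now proves Lemma~\ref{lem:key}. Section~\ref{sec:main} applies without change.
\end{proof}

\section{The two remaining cases}\label{sec:discussion}\label{sec:open}
The lemmas of Section~\ref{sec:approx}, apart from Lemma~\ref{lem:key}, hold for all $k,r\ge2$. The obstacle for $(3,2)$ and $(2,3)$ is the size of the charges. Even with $C=1$ and the true growth rate in place of $\rho$, the constant $\theta$ would be about $14$ for the first pair and about $1.7$ for the second. The estimates of Section~\ref{sec:key} then fail. We charge each power with more than $k$ letters to a single position, although it introduces a new letter at several positions in each period. Sharing the charge among these positions may be a way forward.

\begin{question}
Does Conjecture~\ref{conj} hold for squares over lists of size $3$, and for cubes over lists of size $2$?
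\end{question}

The results of \cite{BR,R26} remain valid when each list is chosen by an adversary who has seen the previous letters, and Rosenfeld suggested in \cite{R22} that identical lists might be extremal in that setting too. Our proof does not cover it. Lemma~\ref{lem:key}(ii) uses the fact that a letter leaves the lists at the same time for all words.

\begin{question}
Does Theorem~\ref{thm:main} remain true when $L_{t+1}$ may depend on the first $t$ letters of the word?
\end{question}

\end{document}
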